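\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\eps{\varepsilon}
\newcommand\Capa{\mathrm{Cap}_\Omega}
\newcommand\oo{\overline{\omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{A short proof of the series expansion of $u$-capacities\\ of small planar holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} Let $\Omega$ and $\omega$ be bounded regular planar domains containing the origin, and let $u$ be analytic near $0$. Abatangelo, Bonnaillie-No\"el, L\'ena, and Musolino expanded the $u$-capacity $\Capa(\eps\oo,u)$ in a convergent series in $\eps$ and an inverse logarithm of $\eps$. They deduced the sharp behavior of simple Dirichlet eigenvalues in $\Omega\setminus\eps\oo$. We give a short proof of these results under the same hypotheses. Green's formula reduces the problem to one linear equation whose operator is close to the identity. A single recursion between polynomials then gives the coefficients, the convergence of the series, and the leading term for every order of vanishing of $u$.

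\section{Introduction}

The subject of this note is a theorem of Abatangelo, Bonnaillie-No\"el, L\'ena, and Musolino \cite{ABLM} on the $u$-capacity of a shrinking hole, together with its consequence for the spectrum of the Dirichlet-Laplacian.

Let $K$ be a compact subset of a bounded open set $\Omega\subseteq\R^2$. The {\it $u$-capacity} of $K$, for $u\in H^1_0(\Omega)$, is the number
\[
\Capa(K,u)\equiv\min\Big\{\int_\Omega|\nabla f|^2\,dx\colon f\in u+H^1_0(\Omega\setminus K)\Big\}\,.
\]
For $u\in H^1(\Omega)$, one first multiplies $u$ by a cut-off function equal to $1$ near $K$. The choice $u=1$ gives the condenser capacity. The minimizer $V_{K,u}$ is the weak solution of
\begin{equation}\label{eq:V}
\Delta V_{K,u}=0\ \text{ in }\Omega\setminus K\,,\qquad V_{K,u}=0\ \text{ on }\partial\Omega\,,\qquad V_{K,u}=u\ \text{ on }K\,.
\end{equation}
When a small set $K$ is removed from $\Omega$, a simple Dirichlet eigenvalue increases, to first order, by the $u$-capacity of $K$, where $u$ is the normalized eigenfunction. This is due to Courtois \cite{Co} and to Abatangelo, Felli, Hillairet, and L\'ena \cite[Theorem 1.4]{AFHL}, and it is the main reason for computing $u$-capacities accurately.

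\subsection{Asymptotic behavior of $u$-capacities}

We keep the hypotheses of \cite{ABLM}, and we quote that paper with the numbering of its arXiv version of November 2019. Throughout, $\alpha\in]0,1[$ and
\begin{equation}\label{eq:hyp}
\begin{split}
&\text{$\Omega,\omega\subseteq\R^2$ are bounded domains of class $C^{1,\alpha}$ with connected exteriors,}\\
&\text{$0\in\Omega\cap\omega$, and $u\in H^1(\Omega)$ is real analytic near $0$.}
\end{split}
\end{equation}
The parameter $\eps\neq0$ is small and may have either sign. We write $\Omega_\eps\equiv\Omega\setminus\eps\oo$.

\subsubsection{Earlier approaches}

For $u=1$, an asymptotic formula for $\Capa(\eps\oo,u)$ can be found in Maz'ya, Nazarov, and Plamenevskij \cite[\S8.1]{MNP}, and the existence of a convergent expansion follows from the Functional Analytic Approach of Lanza de Cristoforis \cite{La}. The proof for general $u$ in \cite{ABLM} builds on that approach and on Dalla Riva, Musolino, and Rogosin \cite{DMR}. It represents the minimizer by means of four layer densities, which solve two systems of boundary integral equations. The densities are shown to be analytic in $\eps$, their series are computed, and these series are then multiplied and divided. A further computation identifies the leading coefficient as an energy. Abatangelo, L\'ena, and Musolino use the same scheme for pairs of functions in \cite{ALM22} and in higher dimension in \cite{ALM24}. The appendix of \cite{ALM24} also contains a blow-up analysis, which concerns the first term only.

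There are other ways to expand solutions in singularly perturbed domains. A standard one, for which we refer to Ammari and Kang \cite{AK}, is to absorb the outer boundary into a Green function and to use the Taylor series of its regular part. Feppon and Ammari \cite{FA} obtain complete expansions for the Dirichlet problem with a small hole from a layer potential representation in which the dependence on $\eps$ is explicit. These are the closest antecedents of our argument, and we claim no novelty for the use of the Green function or of a Neumann series. Costabel, Dalla Riva, Dauge, and Musolino \cite{CDDM} prove convergence by a Neumann series without layer potentials, for perturbations of conical points. They point out that their setting does not directly include interior holes.

\subsubsection{An approach by Green's formula}

We do not expand the minimizer or any density. Instead we compute how the measure $-\Delta V_{\eps\oo,u}$ acts on test functions (Proposition \ref{prop:key}). The answer is given by the energy form of the exterior problem, corrected by a term of rank one that carries the whole logarithmic singularity. As a result, no boundary integral operator has to be inverted, and the coefficients are expressed through energies from the start.

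The statement requires some notation, which is justified in Section \ref{sec:classical}. Let $S(x)\equiv(2\pi)^{-1}\log|x|$. For $y\in\Omega$, let $H(\cdot,y)$ be the harmonic function in $\Omega$ with boundary values $S(\cdot-y)$. We write the Taylor series of $u$ and $H$ at the origin as
\[
u(x)=\sum_{n=0}^\infty u_{\#,n}(x)\,,\qquad H(x,y)=\sum_{j=0}^\infty H_j(x,y)\,,
\]
where $u_{\#,n}$ and $H_j$ are homogeneous polynomials of total degree $n$ and $j$. If $p$ is of class $C^2$ near $\oo$, let $\widehat p$ be the bounded continuous function on $\R^2$ which equals $p$ on $\oo$ and is harmonic outside $\oo$. We set
\[
\ell(p)\equiv\lim_{t\to\infty}\widehat p(t)\,,\qquad
E(p,q)\equiv\int_{\R^2}\nabla\widehat p\cdot\nabla\widehat q\,dt\,,\qquad
E_\delta(p,q)\equiv E(p,q)-\delta\,\ell(p)\ell(q)\,.
\]
The number $\ell(p)$ depends only on the values of $p$ on $\partial\omega$, so $\ell(S)$ also makes sense. Let
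\[
r_0\equiv\ell(S)-H(0,0)\,,\qquad \delta_\eps\equiv\frac1{r_0+(2\pi)^{-1}\log|\eps|}\,.
\]
Finally, treating $\delta$ as an indeterminate, we define polynomials $F_n$ in $(t,\delta)$ and real numbers $c_{(n,l)}$, for $n,l\in\N=\{0,1,\dots\}$, by
\begin{align}
F_n(t)&\equiv u_{\#,n}(t)-\sum_{j=1}^nE_\delta\big(F_{n-j},H_j(t,\cdot)\big)\,,\label{eq:Fn}\\
\sum_{l\geq0}c_{(n,l)}\delta^l&\equiv\sum_{i=0}^nE_\delta(F_i,u_{\#,n-i})\,.\label{eq:cn}
\end{align}
The following statement contains Theorems 1.2, 5.2, and 5.4 of \cite{ABLM} (see Remarks \ref{rem:same} and \ref{rem:range}).

\begin{theorem}\label{thm:cap}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item[(i)] There is $\eps_{\mathrm c}\in]0,1[$ such that
\begin{equation}\label{eq:series}
\Capa(\eps\oo,u)=\sum_{n=0}^\infty\eps^n\sum_{l=0}^{n+1}\frac{c_{(n,l)}}{(r_0+(2\pi)^{-1}\log|\eps|)^l}\qquad\text{for }0<|\eps|<\eps_{\mathrm c}\,,
\end{equation}
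and such that
\begin{equation}\label{eq:serieseta}
\sum_{n=0}^\infty\eps^n\sum_{l=0}^{n+1}\frac{c_{(n,l)}\eta^l}{(r_0\eta+(2\pi)^{-1})^l}
\end{equation}
converges absolutely and uniformly for $|\eps|<\eps_{\mathrm c}$ and $|\eta|<1/|\log\eps_{\mathrm c}|$. The first coefficients are $c_{(0,0)}=0$ and $c_{(0,1)}=-u(0)^2$.
\item[(ii)] Suppose that $u$ vanishes at $0$ to order exactly $k\geq1$. Then $c_{(n,l)}=0$ unless $n\geq2k$ and $l\leq n-2k+1$. As $\eps\to0$,
\begin{equation}\label{eq:lead}
\Capa(\eps\oo,u)=\eps^{2k}\bigg(C(u,\omega)-\frac{\ell(u_{\#,k})^2}{r_0+(2\pi)^{-1}\log|\eps|}\bigg)+O(|\eps|^{2k+1})\,,
\end{equation}
where
\begin{equation}\label{eq:C}
C(u,\omega)\equiv\int_{\R^2\setminus\oo}|\nabla\widehat{u_{\#,k}}|^2\,dt+\int_\omega|\nabla u_{\#,k}|^2\,dt>0\,.
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Asymptotic expansions of the eigenvalues}

Let $\lambda_N(\cdot)$ denote the $N$-th Dirichlet eigenvalue, counted with multiplicity. The convergence of $\lambda_N(\Omega_\eps)$ to $\lambda_N(\Omega)$ goes back to Rauch and Taylor \cite{RT}. Ozawa \cite{Oz} computed the logarithmic correction for a circular hole. That correction is zero when the origin lies on a nodal line. The true order in this case was found in \cite{AFHL} for disks and segments, and in \cite{ABLM} for general $\omega$. From Theorem \ref{thm:cap} we recover Theorems 1.3, 6.1, and 6.2 of \cite{ABLM}.

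\begin{theorem}\label{thm:eig}
Let $\Omega$ and $\omega$ be as in \eqref{eq:hyp}. Suppose that $\lambda_N(\Omega)$ is simple, and let $u_N$ be an associated eigenfunction of norm $1$ in $L^2(\Omega)$. Then, as $\eps\to0^+$,
\[
\lambda_N(\Omega_\eps)=\lambda_N(\Omega)-\frac{2\pi\,u_N(0)^2}{\log\eps}+o\Big(\frac1{|\log\eps|}\Big)\,.
\]
If $u_N$ vanishes at $0$ to order exactly $k\geq1$, then
\[
\lambda_N(\Omega_\eps)=\lambda_N(\Omega)+C(u_N,\omega)\,\eps^{2k}+o(\eps^{2k})\,.
\]
\end{theorem}

\subsection{Organization of the paper}

In Section \ref{sec:prel} we list the textbook facts that we use and prove the main identity. In Section \ref{sec:F} we expand the auxiliary function that appears in it. Theorem \ref{thm:cap} is proved in Section \ref{sec:cap} and Theorem \ref{thm:eig} in Section \ref{sec:eig}. None of the results discussed above is used in the proofs.

\section{Preliminaries}\label{sec:prel}

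\subsection{Classical facts on harmonic functions}\label{sec:classical}

{\it The interior problem.} In a bounded domain of class $C^{1,\alpha}$, boundary data of class $C^{1,\alpha}$ have a unique harmonic extension, and this extension is of class $C^{1,\alpha}$ up to the boundary (Gilbarg and Trudinger \cite[Theorem 8.34]{GT}).

\smallskip\noindent
{\it The exterior problem.} The inversion $t\mapsto t/|t|^2$ preserves harmonicity and maps $(\R^2\setminus\oo)\cup\{\infty\}$ onto a bounded domain of class $C^{1,\alpha}$. Also, isolated singularities of bounded harmonic functions are removable. Hence every $f\in C^{1,\alpha}(\partial\omega)$ has a unique bounded continuous extension to $\R^2\setminus\omega$ which is harmonic outside $\oo$. This extension is $C^1$ up to $\partial\omega$. At infinity its gradient is $O(|t|^{-2})$ and it has a limit $\ell(f)$, with $|\ell(f)|\leq\max_{\partial\omega}|f|$. Thus $\widehat p$, $\ell$, and $E$ are well defined. Since $\widehat1=1$, we have
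\begin{equation}\label{eq:const}
\ell(1)=1\,,\qquad E(1,\cdot)=0\,.
\end{equation}

\noindent
{\it The Green function.} The Green function of $-\Delta$ in $\Omega$ is $H(x,y)-S(x-y)$, and it is symmetric. So $H$ is harmonic in each variable, and it is jointly continuous by the maximum principle. It is therefore harmonic in $\Omega\times\Omega\subseteq\R^4$, and in particular real analytic. Its Taylor coefficients come from problems in the fixed domain $\Omega$, because $D_y^\gamma H(\cdot,0)$ is the harmonic function with boundary values $(-1)^{|\gamma|}D^\gamma S$.

\smallskip
We fix an open disk $B\supseteq\oo$ centered at $0$. We work in the Banach space $X\equiv C^2(\overline B)$, whose norm we denote by $\|\cdot\|$.

\begin{lem}\label{lem:E}
Let $p,q\in X$. If $\varphi$ is locally Lipschitz on $\R^2$, equals $p$ on $\oo$, and satisfies $\nabla\varphi=O(|t|^{-1})$ at infinity, then
\begin{equation}\label{eq:orth}
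\int_{\R^2}\nabla\varphi\cdot\nabla\widehat q\,dt=E(p,q)\,.
\end{equation}
Moreover, there is a constant $C_0$, independent of $p$ and $q$, such that
\begin{equation}\label{eq:C0}
|E(p,q)|+|\ell(p)\ell(q)|\leq C_0\|p\|\,\|q\|\,.
\end{equation}
\end{lem}

\begin{proof}
The function $\varphi-\widehat p$ vanishes on $\oo$ and is $O(\log|t|)$ at infinity. Since $\widehat q$ is harmonic outside $\oo$,
\[
\int_{|t|<R}\nabla(\varphi-\widehat p)\cdot\nabla\widehat q\,dt=\int_{|t|=R}(\varphi-\widehat p)\,\partial_r\widehat q\,d\sigma=O\Big(\frac{\log R}R\Big)\,.
\]
Letting $R\to\infty$ gives \eqref{eq:orth}. Now fix $\chi\in C^\infty_c(B)$ with $\chi=1$ on $\oo$, and take $q=p$ and $\varphi=\chi p$. The Cauchy--Schwarz inequality gives $E(p,p)^{1/2}\leq\|\nabla(\chi p)\|_{L^2}$. Hence $E$ is bounded on $X\times X$. We already know that $\ell$ is bounded on $X$.
\end{proof}

\subsection{A reformulation of the boundary value problem}

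Let $\eps\neq0$ be so small that $\eps\overline B\subseteq\Omega$, that $u$ is analytic near $\eps\overline B$, and that $\delta_\eps$ is defined. By \eqref{eq:V}, the function $V\equiv V_{\eps\oo,u}$ equals $u$ on $\eps\oo$, and in $\Omega_\eps$ it is harmonic and $C^1$ up to the boundary. So $V$ is Lipschitz, and $-\Delta V$ is a finite signed measure on $\eps\oo$. This measure has density $-\Delta u$ in $\eps\omega$ and a bounded density on $\eps\partial\omega$, given by the jump of the normal derivative. Let $\mu_\eps$ be its image under $x\mapsto x/\eps$, which is a measure on $\oo$. Testing $-\Delta V$ against $V$, we obtain
\begin{equation}\label{eq:capmu}
\Capa(\eps\oo,u)=\int u(\eps s)\,d\mu_\eps(s)\,.
\end{equation}
We also have Green's representation
\begin{equation}\label{eq:green}
V(x)=\int\big(H(x,\eps s)-S(x-\eps s)\big)\,d\mu_\eps(s)\qquad\forall x\in\Omega\,,
\end{equation}
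since both sides are continuous, vanish on $\partial\Omega$, and have the same distributional Laplacian. We define $F[\eps]\in X$ by
\begin{equation}\label{eq:F}
F[\eps](t)\equiv u(\eps t)-\int\big(H(\eps t,\eps s)-H(0,0)\big)\,d\mu_\eps(s)\qquad\forall t\in\overline B\,.
\end{equation}
The main step of the proof is that $\mu_\eps$ can in turn be read off from $F[\eps]$.

\begin{prop}\label{prop:key}
For every $q\in X$ we have $\displaystyle\int q\,d\mu_\eps=E_{\delta_\eps}(F[\eps],q)$.
\end{prop}

\begin{proof}
Let $m\equiv\mu_\eps(\oo)$ and $w(t)\equiv-\int S(t-s)\,d\mu_\eps(s)$. Then $-\Delta w=\mu_\eps$ in $\R^2$, and
\begin{equation}\label{eq:winf}
w+mS=O(|t|^{-1})\,,\qquad\nabla(w+mS)=O(|t|^{-2})\qquad\text{as }t\to\infty\,.
\end{equation}
Take $x=\eps t$ in \eqref{eq:green} and use $S(\eps t-\eps s)=S(t-s)+(2\pi)^{-1}\log|\eps|$. This shows that $w-V(\eps\,\cdot)$ is smooth in $B$, so that $w$ is locally Lipschitz on $\R^2$. It also shows that
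\begin{equation}\label{eq:wF}
w=F[\eps]+m\big((2\pi)^{-1}\log|\eps|-H(0,0)\big)\qquad\text{on }\oo\,.
\end{equation}

We first compute $m$. The function $w+mS$ is continuous on $\R^2\setminus\omega$, harmonic outside $\oo$, and tends to $0$ at infinity. Hence $\ell(w+mS)=0$. By \eqref{eq:wF} and \eqref{eq:const}, this reads $\ell(F[\eps])+m/\delta_\eps=0$, that is,
\begin{equation}\label{eq:m}
m=-\delta_\eps\,\ell(F[\eps])\,.
\end{equation}

Next, for large $R$, Green's formula gives
\[
\int q\,d\mu_\eps=\int_{|t|<R}\nabla w\cdot\nabla\widehat q\,dt-\int_{|t|=R}\widehat q\,\partial_rw\,d\sigma\,.
\]
Let $R\to\infty$. The first integral on the right tends to $E(F[\eps],q)$, by \eqref{eq:orth}, \eqref{eq:wF}, and \eqref{eq:const}. The second tends to $-m\,\ell(q)$, by \eqref{eq:winf}. Thus $\int q\,d\mu_\eps=E(F[\eps],q)+m\,\ell(q)$, and \eqref{eq:m} completes the proof.
\end{proof}

\section{Series expansion of the auxiliary function $F[\eps]$}\label{sec:F}

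For a polynomial $P=\sum_lP_l\delta^l$ with coefficients in $X$, we set $\|P\|_1\equiv\sum_l\|P_l\|$. This bounds the norm of the value of $P$ at any $\delta\in[-1,1]$.

\begin{prop}\label{prop:F}
There are $C_1,M>0$ such that $\|u_{\#,n}\|\leq C_1M^n$ and $\|F_n\|_1\leq C_1(2M)^n$ for all $n\in\N$. For all sufficiently small $\eps\neq0$,
\begin{equation}\label{eq:Fseries}
F[\eps]=\sum_{n=0}^\infty\eps^nF_n\big|_{\delta=\delta_\eps}\qquad\text{in }X\,.
\end{equation}
\end{prop}

\begin{proof}
For $j\geq1$, write $H_j(t,s)=\sum_{|\beta|+|\gamma|=j}h_{\beta\gamma}t^\beta s^\gamma$ and set
\[
(T_jP)(t)\equiv E_\delta\big(P,H_j(t,\cdot)\big)=\sum_{|\beta|+|\gamma|=j}h_{\beta\gamma}\,E_\delta(P,s^\gamma)\,t^\beta\,.
\]
The Taylor coefficients of an analytic function, the norms of the monomials in $X$, and the number of monomials of a given degree all grow at most geometrically with the degree. By \eqref{eq:C0}, we can therefore choose $C_1$ and $M$ such that
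\[
\|u_{\#,n}\|\leq C_1M^n\quad\forall n\geq0\,,\qquad\|T_jP\|_1\leq M^j\|P\|_1\quad\forall j\geq1\,.
\]
Definition \eqref{eq:Fn} says that $F_n=u_{\#,n}-\sum_{j=1}^nT_jF_{n-j}$. By induction,
\[
\|F_n\|_1\leq C_1M^n\Big(1+\sum_{j=1}^n2^{n-j}\Big)=C_1(2M)^n\,.
\]

Now let $\eps$ be so small that $|\eps|<1/(2M)$, that $|\delta_\eps|\leq1$, and that the Taylor series of $u(\eps t)$ and $H(\eps t,\eps s)$ converge to these functions uniformly for $t,s\in\overline B$. Fix $\delta=\delta_\eps$. We insert the two Taylor series in \eqref{eq:F} and apply Proposition \ref{prop:key} with $q=H_j(t,\cdot)$. This gives
\begin{equation}\label{eq:fix}
\Big(I+\sum_{j=1}^\infty\eps^jT_j\Big)F[\eps]=\sum_{n=0}^\infty\eps^nu_{\#,n}\,.
\end{equation}
The operator $\sum_{j\geq1}\eps^jT_j$ has norm at most $\sum_{j\geq1}(M|\eps|)^j<1$ on $X$, so equation \eqref{eq:fix} has only one solution. The series in \eqref{eq:Fseries} converges absolutely, and it solves \eqref{eq:fix} by \eqref{eq:Fn}. Hence its sum is $F[\eps]$.
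\end{proof}

\section{Series expansion of $\Capa(\eps\oo,u)$}\label{sec:cap}

\begin{proof}[Proof of Theorem \ref{thm:cap} (i)]
By \eqref{eq:capmu}, Propositions \ref{prop:key} and \ref{prop:F}, and definition \eqref{eq:cn}, for small $\eps\neq0$ we have
\[
\Capa(\eps\oo,u)=E_{\delta_\eps}\big(F[\eps],u(\eps\,\cdot)\big)=\sum_{n=0}^\infty\eps^n\sum_{l\geq0}c_{(n,l)}\delta_\eps^l\,.
\]
The form $E_\delta$ has degree one in $\delta$. By induction in \eqref{eq:Fn}, $F_n$ has degree at most $n$ in $\delta$. So $c_{(n,l)}=0$ for $l>n+1$, which proves \eqref{eq:series}. Furthermore, by \eqref{eq:C0},
\begin{equation}\label{eq:cbound}
\sum_{l}|c_{(n,l)}|\leq C_0\sum_{i=0}^n\|F_i\|_1\|u_{\#,n-i}\|\leq2C_0C_1^2(2M)^n\,.
\end{equation}
Thus $\sum_{n,l}c_{(n,l)}\eps^n\delta^l$ converges absolutely and uniformly for $|\eps|\leq1/(4M)$ and $|\delta|\leq1$. The series \eqref{eq:serieseta} corresponds to $\delta=\eta/(r_0\eta+(2\pi)^{-1})$, which lies in $[-1,1]$ when $\eta$ is small. So any sufficiently small $\eps_{\mathrm c}$ has the required properties. Finally, $F_0=u_{\#,0}=u(0)$, and \eqref{eq:const} gives $E_\delta(F_0,u_{\#,0})=-\delta\,u(0)^2$.
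\end{proof}

\begin{rem}\label{rem:same}
Our $r_0$ is the constant of \cite[Remark 5.3]{ABLM}, and our $c_{(n,l)}$ are the same numbers as in \cite[Theorem 5.2]{ABLM}, because an expansion as in (i) is unique. Indeed, suppose that two such expansions first differ at order $\eps^n$. Subtracting them and dividing by $\eps^n$, we find a nonzero polynomial $P$ with $P(\delta_\eps)=O(\eps)$. This is impossible, since $\delta_\eps\sim2\pi/\log|\eps|$.
\end{rem}

\begin{rem}
To illustrate the recursion, let $b\equiv\nabla_xH(0,0)$ and $z\equiv(\ell(t_1),\ell(t_2))$. Then $H_1(t,s)=b\cdot(t+s)$ and $F_1(t)=\nabla u(0)\cdot t+\delta\,u(0)\,b\cdot(t+z)$. Hence
\[
c_{(1,0)}=0\,,\qquad c_{(1,1)}=-2u(0)\,\nabla u(0)\cdot z\,,\qquad c_{(1,2)}=-2u(0)^2\,b\cdot z\,.
\]
\end{rem}

\begin{rem}
If $v$ is a second function as in \eqref{eq:hyp}, then
\[
\int_\Omega\nabla V_{\eps\oo,u}\cdot\nabla V_{\eps\oo,v}\,dx=\int v(\eps s)\,d\mu_\eps(s)=E_{\delta_\eps}\big(F[\eps],v(\eps\,\cdot)\big)\,.
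\]
So the same proof gives the expansion of the $(u,v)$-capacity of \cite[Theorem 2.13]{ALM22}. One only replaces $u_{\#,n-i}$ by $v_{\#,n-i}$ in \eqref{eq:cn}.
\end{rem}

\subsection{The case where $u$ vanishes at the origin}

\begin{proof}[Proof of Theorem \ref{thm:cap} (ii)]
Here $u_{\#,n}=0$ for $n<k$. By induction in \eqref{eq:Fn}, we have $F_n=0$ for $n<k$ and $F_k=u_{\#,k}$, and $F_n$ has degree at most $n-k$ in $\delta$ for $n\geq k$. Only the indices $k\leq i\leq n-k$ contribute to \eqref{eq:cn}. That sum is therefore zero for $n<2k$, and it has degree at most $n-2k+1$ for $n\geq2k$. For $n=2k$ it equals
\[
E_\delta(u_{\#,k},u_{\#,k})=C(u,\omega)-\delta\,\ell(u_{\#,k})^2\,.
\]
By \eqref{eq:cbound}, the terms of \eqref{eq:series} with $n>2k$ add up to $O(|\eps|^{2k+1})$. This proves \eqref{eq:lead}. The constant in \eqref{eq:C} is positive because $u_{\#,k}$ is a nonconstant polynomial.
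\end{proof}

\begin{rem}\label{rem:range}
In the formula displayed in \cite[Theorem 5.4]{ABLM}, the inner sum is printed with the range $n-2k+1\leq l\leq n+1$. This is a misprint for $0\leq l\leq n-2k+1$, which is the range derived there before the statement and the one obtained above. For instance, if $\Omega$ and $\omega$ are the unit disk and $u(x)=x_1$, separation of variables gives $\Capa(\eps\oo,u)=2\pi\eps^2/(1-\eps^2)$, so that $c_{(4,0)}\neq0$.
\end{rem}

\section{Asymptotic expansion of $\lambda_N(\Omega_\eps)$}\label{sec:eig}

It remains to pass from capacities to eigenvalues. The next proposition is a special case of the result of \cite{Co,AFHL} recalled in the Introduction, and we prove it only for completeness. The argument is the known one, which goes back to Colin de Verdi\`ere's lemma on small eigenvalues \cite{CdV} (see \cite{AFHL} and \cite[\S2]{ALM26}).

\begin{prop}\label{prop:eig}
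Under the assumptions of Theorem \ref{thm:eig},
\[
\lambda_N(\Omega_\eps)-\lambda_N(\Omega)=(1+o(1))\,\Capa(\eps\oo,u_N)\qquad\text{as }\eps\to0^+\,.
\]
\end{prop}

\begin{proof}
We denote by $(\cdot,\cdot)$ and $\|\cdot\|_2$ the scalar product and the norm of $L^2(\Omega)$. We equip $H^1_0(\Omega)$ with the scalar product $(\nabla f,\nabla g)$, and we let $\Pi_\eps$ be the orthogonal projection onto $H^1_0(\Omega_\eps)^\perp$. Then $V\equiv V_{\eps\oo,u_N}=\Pi_\eps u_N$.

A point of the plane has zero capacity, which means that $C^\infty_c(\Omega\setminus\{0\})$ is dense in $H^1_0(\Omega)$. Hence $\Pi_\eps\to0$ strongly. This has two consequences. First, $\lambda_j(\Omega_\eps)\to\lambda_j(\Omega)$ for every $j$. Indeed, the min-max principle gives $\lambda_j(\Omega_\eps)\geq\lambda_j(\Omega)$, and it gives the matching upper bound when applied to the images under $I-\Pi_\eps$ of the first $j$ eigenfunctions of $\Omega$. Second, the embedding $J\colon H^1_0(\Omega)\to L^2(\Omega)$ is compact, so $\Pi_\eps J^*$ and its adjoint $J\Pi_\eps$ tend to $0$ in operator norm. Since $V=\Pi_\eps V$, we get
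\begin{equation}\label{eq:L2}
\|V\|_2^2=o\big(\|\nabla V\|_2^2\big)\,,\qquad\|\nabla V\|_2^2=\Capa(\eps\oo,u_N)\to0\,.
\end{equation}

Let $\lambda\equiv\lambda_N(\Omega)$ and $\psi\equiv u_N-V\in H^1_0(\Omega_\eps)$. Write $\psi=\sum_jb_j\phi_j$, where $\{\phi_j\}$ is an orthonormal basis of $L^2(\Omega_\eps)$ and $\phi_j$ is an eigenfunction for $\lambda_j(\Omega_\eps)$. Since $(\nabla V,\nabla\phi_j)=0$, we have $\lambda_j(\Omega_\eps)b_j=(\nabla u_N,\nabla\phi_j)=\lambda(u_N,\phi_j)$, that is,
\begin{equation}\label{eq:bj}
\big(\lambda_j(\Omega_\eps)-\lambda\big)b_j=\lambda(V,\phi_j)\,.
\end{equation}
As $\lambda$ is simple, $|\lambda_j(\Omega_\eps)-\lambda|$ has a positive lower bound for all $j\neq N$ and all small $\eps$. Bessel's inequality then gives $\|\psi-b_N\phi_N\|_2=O(\|V\|_2)$. Therefore $\|u_N-b_N\phi_N\|_2=O(\|V\|_2)$, and in particular $b_N^2\to1$. Taking $j=N$ in \eqref{eq:bj} and multiplying by $b_N$, we find
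\[
\big(\lambda_N(\Omega_\eps)-\lambda\big)b_N^2=\lambda(V,u_N)+O(\|V\|_2^2)\,.
\]
Since $\lambda(V,u_N)=(\nabla V,\nabla u_N)=\|\nabla V\|_2^2$, the conclusion follows from \eqref{eq:L2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eig}]
Eigenfunctions of the Laplacian are real analytic in $\Omega$, so Theorem \ref{thm:cap} applies to $u_N$. Part (i) and \eqref{eq:cbound} give $\Capa(\eps\oo,u_N)=-\delta_\eps u_N(0)^2+O(\eps)$, where $\delta_\eps\sim2\pi/\log\eps$. If $u_N$ vanishes at $0$ to order $k\geq1$, part (ii) gives $\Capa(\eps\oo,u_N)=C(u_N,\omega)\eps^{2k}+o(\eps^{2k})$. Both formulas now follow from Proposition \ref{prop:eig}.
\end{proof}

\end{document}
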